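\documentclass{article}
\usepackage{amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}

\begin{document}
\title{The complexity of ordinary and undirected pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A pattern is \emph{unavoidable} if every infinite word on a finite alphabet contains an instance of it. Whether unavoidability can be tested in polynomial time is a long-standing question. We prove that the problem is NP-complete. This result was announced by Sauer in 2019, but we show that his reduction is incorrect. We then prove that it is NP-hard even to distinguish unavoidable patterns from patterns that can be avoided on two letters in the undirected sense. Finally, we locate the boundary of tractability. The problem is NP-complete when every variable occurs at most three times, whereas a pattern in which every variable occurs at most twice is avoidable if and only if it has a doubled factor.

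\noindent
\textbf{MSC 2020:} 68R15, 68Q17

\noindent
\textbf{Keywords:} Pattern avoidance, Unavoidable patterns, Avoidability index, Undirected pattern avoidance, NP-completeness
\end{abstract}

\section{Introduction}\label{Intro}

A \emph{pattern} is a nonempty word $p=p_1p_2\cdots p_\ell$ whose letters are called \emph{variables}. Let $\sim$ be an equivalence relation on words. An \emph{instance of $p$ up to $\sim$} is a product $X_1X_2\cdots X_\ell$ of nonempty words in which $p_i=p_j$ implies $X_i\sim X_j$. A word \emph{encounters} $p$ up to $\sim$ if one of its factors is such an instance, and \emph{avoids} $p$ up to $\sim$ otherwise. The \emph{avoidability index} $\lambda_\sim(p)$ is the size of the smallest alphabet on which some infinite word avoids $p$ up to $\sim$. It is $\infty$ if no finite alphabet suffices.

We are concerned with two relations. Equality gives ordinary pattern avoidance. The relation $\simeq$, which identifies each word with its reversal, gives the \emph{undirected} pattern avoidance of Currie and Mol~\cite{CurrieMol}. They showed that
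\[
\lambda_=(p)\leq \lambda_\simeq(p)\leq 3\lambda_=(p),
\]
so the two indices are finite for the same patterns. These patterns are called \emph{avoidable}, and the others \emph{unavoidable}. For example, the pattern $xx$ is avoidable, while $xyx$ is not.

The first thing to ask about a pattern is whether it is avoidable at all. Bean, Ehrenfeucht and McNulty~\cite{BEM} and Zimin~\cite{Zimin} proved that this is decidable. Their criterion, stated as Theorem~\ref{Criterion} below, places unavoidability in NP. The existence of a polynomial-time test is recorded as a major open problem by Rytter and Shur~\cite{RytterShur}; see also Currie's survey~\cite{Currie}. Heitsch~\cite{Heitsch} gave an exponential lower bound for algorithms that rely only on searching the deletion sequences of Theorem~\ref{Criterion}. Sauer~\cite{Sauer} announced that the problem is NP-complete. However, his reduction sends some satisfiable Boolean formulas to avoidable patterns (see Section~\ref{Earlier}), and we know of no correct proof in the literature.

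Recently, Ochem~\cite{Ochem2026} proved that it is undecidable whether $\lambda_=(p)$ equals $2$ or $3$. All of the patterns in his reduction are avoidable, so that result does not bear on the complexity of avoidability itself. Our main theorem concerns the two extreme values of the index.

\begin{theorem}\label{Main}
Deciding whether a pattern is unavoidable is NP-complete. It remains NP-hard for patterns $p$ that are promised to satisfy either $\lambda_=(p)=\lambda_\simeq(p)=2$ or $\lambda_=(p)=\lambda_\simeq(p)=\infty$.
\end{theorem}

The article is organized as follows. In Section~\ref{Hardness}, we prove NP-completeness, and deduce that exponential time is necessary under the Exponential Time Hypothesis. In Section~\ref{Binary}, we give a general transformation that turns avoidable patterns into patterns of undirected index $2$, and so complete the proof of Theorem~\ref{Main}. In Section~\ref{Few}, we characterize the avoidable patterns in which no variable occurs more than twice, and we show that three occurrences already give NP-completeness. In Section~\ref{Conclusion}, we give a consequence for semigroup varieties and answer a question of Currie and Mol.

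We now fix some terminology. A \emph{formula} is a finite list $f=(f_1,\ldots,f_r)$ of words on variables, called \emph{fragments}. We allow empty fragments, and we regard a pattern as a formula with one fragment. The \emph{pattern of $f$} is
\[
[f]=f_1s_1f_2s_2\cdots s_{r-1}f_r,
\]
where the \emph{separators} $s_i$ are distinct new variables.

Each variable $x$ of $f$ has a \emph{left end} $x^-$ and a \emph{right end} $x^+$. The \emph{adjacency graph} of $f$ has these ends as vertices, and has an edge between $x^+$ and $y^-$ whenever $xy$ is a factor of a fragment. A nonempty set $S$ of variables of $f$ is \emph{free} if no path joins $x^+$ to $y^-$ for any $x,y\in S$, including $x=y$. A variable $x$ is free if $\{x\}$ is free. To \emph{delete} $S$ is to erase all occurrences of its members. A \emph{reduction} of $f$ is a sequence of deletions that empties every fragment, in which each set is free at the time of its deletion.

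\begin{theorem}[\cite{BEM,Zimin}; see also \cite{Cassaigne}]\label{Criterion}
A pattern is unavoidable if and only if it has a reduction.
\end{theorem}

We use this criterion in the following standard form.

\begin{lemma}\label{Formula}
The pattern $[f]$ is unavoidable if and only if the formula $f$ has a reduction.
\end{lemma}

\begin{proof}
A reduction of $[f]$ gives a reduction of $f$ when the separators are ignored, since at each step the graph of the formula is a subgraph of the graph of the pattern. Conversely, the ends of the separators have degree at most one, so they lie on no path between other vertices. Hence a reduction of $f$ can be carried out on $[f]$. This leaves only the separators, which can be deleted from left to right.
\end{proof}

\section{Unavoidability is NP-complete}\label{Hardness}

\begin{theorem}\label{NPC}
Deciding whether a pattern is unavoidable is NP-complete, even for patterns $[f]$ in which every fragment of $f$ has length at most three.
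\end{theorem}

We reduce from 3-SAT, passing through a problem about connectivity.

\subsection{Choosing edges}

Let $\varphi$ be a conjunction of clauses, each with three literals. Form a set $V$ of \emph{nodes}, consisting of two special nodes $\T$ and $\F$, the literals $z$ and $\overline{z}$ for each Boolean variable $z$, and a node $w_j$ for each clause $j$. A \emph{choice} is an ordered pair $(uv,u'v')$ of pairs of nodes. We associate the following choices with $\varphi$:
\begin{itemize}
\item $(u\T,u\F)$, for every node $u\notin\{\T,\F\}$;
\item $(z\F,\overline{z}\F)$, for every Boolean variable $z$;
\item $(w_j\ell_1,w_j\ell_2)$ and $(w_j\T,\ell_3\T)$, where clause $j$ is $\ell_1\vee\ell_2\vee\ell_3$.
\end{itemize}
A \emph{selection} is a graph on $V$ that contains, as an edge, at least one of the two pairs in every choice. Asking for a disconnected selection is a form of the conflict-free cut problem~\cite{RRS}.

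\begin{lemma}\label{Choices}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\varphi$ is satisfiable, then there is a colouring $c\colon V\to\{0,1\}$ with $c(\T)\neq c(\F)$ such that every choice contains a monochromatic pair.
\item If $\varphi$ is unsatisfiable, then every selection is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix a satisfying assignment. Set $c(\T)=1$ and $c(\F)=0$, give each literal its truth value, and give $w_j$ the truth value of $\ell_1\vee\ell_2$.

For (b), suppose that some selection is disconnected. Every other node is adjacent to $\T$ or $\F$, so these two nodes lie in different components. The component of $\T$ does not contain both $z$ and $\overline{z}$ for any $z$. For each clause $j$, it contains $\ell_3$ or $w_j$, and hence it contains one of $\ell_1,\ell_2,\ell_3$. Making all literals in this component true therefore satisfies $\varphi$.
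\end{proof}

\subsection{The construction}\label{Construction}

Put $\T^*=\F$, and put $u^*=\T$ for every node $u\neq\T$. We define a formula $f_\varphi$. For each node $u$, it has two \emph{node variables} $a_u$ and $b_u$, and the fragments
\begin{equation}\label{NodeFragments}
a_ub_u,\qquad a_{u^*}a_u,\qquad b_ub_{u^*}.
\end{equation}
For the $i$th choice $(uv,u'v')$, it has two further variables $x_i$ and $y_i$, and the fragments
\begin{equation}\label{ChoiceFragments}
a_ux_iy_i,\qquad x_iy_ib_{u'},\qquad a_vx_i,\qquad y_ib_{v'}.
\end{equation}
In the adjacency graph, the node $u$ is represented by the adjacent vertices $a_u^+$ and $b_u^-$. While $x_i$ is present, the vertex $x_i^-$ joins $a_u^+$ to $a_v^+$. While $y_i$ is present, the vertex $y_i^+$ joins $b_{u'}^-$ to $b_{v'}^-$. Thus $x_i$ and $y_i$ represent the two pairs of the choice.

\begin{lemma}\label{Unsat}
If $\varphi$ is unsatisfiable, then $f_\varphi$ has no reduction.
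\end{lemma}

\begin{proof}
We show that the deletion of a free set preserves the following property: all node variables are present, and for every $i$, at least one of $x_i$ and $y_i$ is present.

Suppose that the property holds. The pairs represented by the surviving variables $x_i$ and $y_i$ form a selection, which is connected by Lemma~\ref{Choices}(b). So all of the vertices $a_u^+$ and $b_u^-$ lie in one component $K$ of the adjacency graph. By the last two fragments in~\eqref{NodeFragments}, all of the vertices $a_u^-$ and $b_u^+$ lie in $K$ as well. Hence no free set contains a node variable.

Now consider the $i$th choice.
\begin{itemize}
\item If $x_i$ and $y_i$ are both present, then $x_i^+$ is adjacent to $y_i^-$, so no free set contains both.
\item If only one of them is present, call it $z_i$. The first two fragments in~\eqref{ChoiceFragments} have become $a_uz_i$ and $z_ib_{u'}$. Both ends of $z_i$ lie in $K$, so no free set contains $z_i$.
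\end{itemize}
Thus the property is preserved, and the fragments can never be emptied.
\end{proof}

\begin{lemma}\label{Sat}
If $\varphi$ is satisfiable, then $f_\varphi$ has a reduction.
\end{lemma}

\begin{proof}
Let $c$ be the colouring of Lemma~\ref{Choices}(a). As long as $x_i$ and $y_i$ are both present, the set $\{x_i^+,y_i^-\}$ is a component of the adjacency graph, so each of these variables is free. For each choice $(uv,u'v')$ in turn, delete $y_i$ if $c(u)=c(v)$, and delete $x_i$ otherwise. In the latter case, we have $c(u')=c(v')$. Let $z_i$ be the surviving variable.

Every fragment now has length at most two, so further deletions create no edges. For every node $u$, give $a_u^+$ and $b_u^-$ the colour $c(u)$, and give $a_u^-$ and $b_u^+$ the colour $c(u^*)$. For the $i$th choice $(uv,u'v')$, give $z_i^-$ the colour $c(u)$ and $z_i^+$ the colour $c(u')$. By~\eqref{NodeFragments} and~\eqref{ChoiceFragments}, every edge is monochromatic.

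The two ends of $a_\T$ have different colours, and so do the two ends of $b_\T$. We may therefore delete $a_\T$ and then $b_\T$. For every $u\neq\T$, the vertices $a_u^-$ and $b_u^+$ are now isolated, so we may delete the remaining node variables one at a time. The graph then has no edges, and we delete the $z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NPC}]
A reduction can be guessed and checked in polynomial time, so the problem is in NP. By Lemmas~\ref{Formula}, \ref{Unsat} and~\ref{Sat}, the pattern $[f_\varphi]$ is unavoidable if and only if $\varphi$ is satisfiable.
\end{proof}

When all fragments have length at most two, the problem can be solved in polynomial time by deleting free variables greedily. Indeed, suppose that this process stops with a nonempty set $S$ of variables remaining. Deletions create no edges, so the paths that block the variables of $S$ are present for as long as all of $S$ is present. Hence no reduction can delete a first member of $S$.

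Recall that the Exponential Time Hypothesis asserts that, for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$.

\begin{corollary}\label{ETH}
The unavoidability of a pattern $p$ on $n$ variables can be decided in time $3^n|p|^{O(1)}$. Under the Exponential Time Hypothesis, it cannot be decided in time $2^{o(|p|)}$, and hence not in time $2^{o(n)}|p|^{O(1)}$.
\end{corollary}

\begin{proof}
The word obtained by a sequence of deletions depends only on the set $D$ of deleted variables. So it suffices to test, for each of the $3^n$ pairs of disjoint sets $D$ and $S$, whether $S$ is free after the deletion of $D$.

If $\varphi$ has $N$ variables and $M$ clauses, then $[f_\varphi]$ has length $O(N+M)$. By the Sparsification Lemma~\cite{IPZ}, the hypothesis rules out an algorithm for 3-SAT that runs in time $2^{o(N+M)}$.
\end{proof}

\subsection{The earlier reduction}\label{Earlier}

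The idea of encoding a Boolean choice by two adjacent variables, only one of which may be deleted, appears in Sauer's work~\cite{Sauer}. We explain why his construction does not prove NP-hardness.

His pattern is the pattern of a formula that has a fragment $ex\overline{x}e$ for each Boolean variable $x$, where $e$ is a single global variable. For a clause $x\vee y\vee z$, his fragments include
\[
ax,\quad dz,\quad da,\quad ad,\quad ae,
\]
where $a$ and $d$ belong to that clause. While $e,a,d,x,z$ are all present, the six ends of $e$, $a$ and $d$ lie in one component. So in any reduction, one of $x$ and $z$ is deleted strictly before $e$, whatever happens to $y$. For a clause $\overline{x}\vee\overline{y}\vee\overline{z}$, his fragments include
\[
ab,\quad \overline{x}b,\quad \overline{z}a,\quad ba,\quad ea.
\]
In the same way, one of $\overline{x}$ and $\overline{z}$ is deleted strictly before $e$.

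Now take the six clauses
\[
x_i\vee y\vee x_j \quad\text{and}\quad \overline{x}_i\vee\overline{w}\vee\overline{x}_j \qquad (1\leq i<j\leq 3).
\]
They are satisfied when $y$ is true and $w$ is false. However, two of the $x_i$ and two of the $\overline{x}_i$ must be deleted before $e$. This produces a fragment $ee$, after which $e$ is never free. So Sauer's pattern for these satisfiable clauses is avoidable, contrary to the equivalence claimed in~\cite{Sauer}.

\section{Index $2$ or index $\infty$}\label{Binary}

The second statement of Theorem~\ref{Main} follows from Theorem~\ref{NPC} and the next result.

\begin{theorem}\label{Amplify}
Given a pattern $p$, one can construct in polynomial time a pattern $p'$ with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $p$ is unavoidable, then $p'$ is unavoidable.
\item If $p$ is avoidable, then $\lambda_=(p')=\lambda_\simeq(p')=2$.
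\end{enumerate}
\end{theorem}

We add fragments that force the variables of $p$ to have long images, and we use a binary encoding in which long images can be decoded.

\subsection{A binary encoding}

Let $m$ be a positive integer. Let $A=\mathtt{0001011}$ and $B=\mathtt{0010111}$. Blocks of this kind were used by Rampersad and Shallit~\cite{RampersadShallit} to avoid reversed factors. Define a morphism $h\colon\{1,\ldots,m\}^*\to\{\mathtt{0},\mathtt{1}\}^*$ by
\[
h(a)=\mathtt{00001011}\,\bigl(A^{m-a}B^a\bigr)^{24}.
\]
We call the words $h(a)$ \emph{blocks}. Each has length $L=168m+8$. The \emph{weight} of a binary word is its number of $\mathtt{1}$s. Two words of the same length are \emph{close} if any two factors that occupy the same positions in them have weights differing by at most $10$.

\begin{lemma}\label{Code}
Let $\mathbf{s}$ be an infinite word on $\{1,\ldots,m\}$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
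\item The factor $\mathtt{0000}$ occurs in $h(\mathbf{s})$ exactly at the beginnings of blocks.
\item If a word and its reversal are both factors of $h(\mathbf{s})$, then the word has length at most $11$.
\item If a factor of $h(a)$ of length at least $L/2$ is close to a factor of $h(b)$, then $a=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition.

For (b), every maximal run of two or more $\mathtt{1}$s is followed by $\mathtt{00}$, so $\mathtt{1101}$ is not a factor of $h(\mathbf{s})$. On the other hand, consecutive occurrences of its reversal $\mathtt{1011}$ begin at most $9$ positions apart, so every factor of length $12$ contains $\mathtt{1011}$.

For (c), note that $L/2\geq 77m+8$. Discard the first $8$ letters of each factor and take the next $77m$. These windows lie in the parts of $h(a)$ and $h(b)$ of period $7m$, so their weights are $11(3m+a)$ and $11(3m+b)$. Since the weights differ by at most $10$, we have $a=b$.
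\end{proof}

\subsection{The transformation}

Suppose that $p$ has $n$ variables. Set $m=12n$, let $L$ be as above, and set $t=16L$. For each variable $x$ of $p$, let $U_x=y_{x,1}y_{x,2}\cdots y_{x,t}$ be a word of $t$ distinct new variables. Let $f$ be the formula whose fragments are $p$ and the $n$ words $U_x\,x\,U_x$, and let $p'=[f]$. The length of $p'$ is $|p|+O(n^2)$.

\begin{proof}[Proof of Theorem~\ref{Amplify}]
For (a), we give a reduction of $f$. For each $x$, delete $y_{x,1},\ldots,y_{x,t-1}$ in this order. These deletions are allowed, because $\{y_{x,j}^+,y_{x,j+1}^-\}$ is a component of the adjacency graph when $y_{x,j}$ is deleted. Writing $y_x=y_{x,t}$, we are left with $p$ and the fragments $y_x\,x\,y_x$.

The ends of $y_x$ are leaves attached to the two ends of $x$. They do not affect which sets of variables of $p$ are free, and $y_x$ is free whenever $x$ is free. We can therefore follow a reduction of $p$, provided that just before deleting a set $S$, we delete the variables $y_x$ with $x\in S$ one at a time. By Lemma~\ref{Formula}, the pattern $p'$ is unavoidable.

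For (b), we use two known results. First, an avoidable pattern on $n$ variables is avoided by an infinite word on $4n$ letters~\cite[Section 3.2]{Cassaigne}. Second, there is an infinite ternary word in which every factor of period $k$ has length at most $7k/4$, for all $k$~\cite{Dejean}. The direct product of these words is an infinite word $\mathbf{s}=s_0s_1\cdots$ on $m$ letters with both properties. We claim that $h(\mathbf{s})$ avoids $p'$ up to $\simeq$. Suppose that it contains an instance.

We first show that every variable $x$ of $p$ has images of length at least $2L$. Let $UXU'$ be the part of the instance that corresponds to $U_x\,x\,U_x$. By Lemma~\ref{Code}(b), the word $U'$ is obtained from $U$ by reversing some disjoint factors of length at most $11$. Prefixes of $U$ and $U'$ of equal length therefore differ in weight by at most $5$. Hence $U$ and $U'$ are close.

Let $k$ be an integer nearest to $|UX|/L$. The word $U$ contains $g\geq |U|/L-2$ consecutive whole blocks of $h(\mathbf{s})$. Let block $i$ be one of them. When translated by $|UX|$ positions, it lies inside $U'$ and overlaps block $i+k$ in at least $L/2$ positions. By Lemma~\ref{Code}(c), we have $s_i=s_{i+k}$. Thus $\mathbf{s}$ has a factor of period $k$ and length $g+k$, and so $g\leq 3k/4$. If $|X|<2L$, this gives
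\[
\frac{|U|}{L}-2\leq\frac34\left(\frac{|U|}{L}+\frac52\right),
\]
that is, $|U|\leq 31L/2$. This is impossible, since $|U|\geq t=16L$. So $|X|\geq 2L$.

Now consider the part of the instance that corresponds to $p$. By Lemma~\ref{Code}(b), all occurrences of a variable $x$ have the same image $X$. By Lemma~\ref{Code}(a), these copies of $X$ begin at positions that are congruent modulo $L$.

Assign a block to a copy of $X$ if that copy contains the first letter of the second half of the block. Each copy receives at least one block, and it contains either the first half or the second half of each block that it receives. By Lemma~\ref{Code}(c), all copies of $X$ receive the same sequence of blocks. Write this sequence as $h(\psi(x))$. Consecutive images receive consecutive sequences of blocks, so $\psi(p)$ is a factor of $\mathbf{s}$. This contradicts the choice of $\mathbf{s}$.

Hence $\lambda_=(p')\leq\lambda_\simeq(p')\leq 2$, and no pattern is avoidable on one letter.
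\end{proof}

\section{Patterns with few occurrences of each variable}\label{Few}

A nonempty word is \emph{doubled} if each of its variables occurs in it at least twice. Doubled patterns are avoidable~\cite{BEM}, and in fact they are avoidable on three letters~\cite{Ochem2016}. So a doubled factor is a simple reason for a pattern to be avoidable.

\begin{theorem}\label{Dichotomy}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item A pattern in which every variable occurs at most twice is avoidable if and only if it has a doubled factor. In particular, this can be tested in polynomial time.
\item Unavoidability is NP-complete for patterns in which every variable occurs at most three times.
\end{enumerate}
\end{theorem}

\subsection{Two occurrences}

We build a reduction backwards, by choosing the variable to be deleted last. The operation that this requires resembles a translocation in the theory of genome rearrangements~\cite{Hannenhalli}, and it forces us to allow variables that are read backwards.

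A \emph{signed formula} is a list of fragments on letters $x$ and $x^{-1}$, in which every variable occurs exactly twice, counting both signs. The letter $x^{-1}$ has $x^+$ as its left end and $x^-$ as its right end. The adjacency graph joins the right end of each letter to the left end of the next letter in the same fragment. Free variables and deletions are defined as before, and signs are ignored in the definition of a doubled factor. The \emph{inverse} $u^{-1}$ of a word $u$ is obtained by reversing $u$ and changing every sign. Replacing a fragment by its inverse has no effect on the graph, on reductions, or on the existence of doubled factors.

\begin{lemma}\label{Signed}
If no fragment of a signed formula has a doubled factor, then the formula has a reduction that deletes one variable at a time.
\end{lemma}

\begin{proof}
We use induction on the number of variables. There is nothing to prove if all fragments are empty. Note that adjacent letters always belong to different variables.

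\smallskip
\noindent\emph{Case 1: Two factors of length two, at different places, are equal or are inverses of each other.}

After renaming, we may assume that each of them is $yx$ or $x^{-1}y^{-1}$. They account for all occurrences of $x$ and $y$. Thus $\{y^+,x^-\}$ is a component of the graph, and $y$ is free. Delete $y$. A doubled factor of the new formula would become a doubled factor of the old one when $y$ is restored beside each occurrence of $x$. So the induction hypothesis applies.

\smallskip
\noindent\emph{Case 2: There are no such factors.}

Call a variable \emph{shared} if its occurrences lie in different fragments. Shared variables exist, since no fragment is doubled. To \emph{orient} the formula at a shared variable $x$ is to invert fragments, if necessary, so that both occurrences of $x$ are positive.

Let $I$ and $J$ be nonempty factors at specified positions in two different fragments. Call the pair $(I,J)$ \emph{closed} if every variable that occurs in $I$ or $J$ has both of its occurrences in $I\cup J$. The \emph{size} of the pair is the number of these variables. Since $I$ is not doubled, some variable occurs in both $I$ and $J$. In particular, a closed pair of size one consists of two single letters.

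We choose a shared variable $x$ as follows. If there is no closed pair of size at least two, then any shared variable will do. Otherwise, let $(I,J)$ be a smallest closed pair of size at least two. We choose $x$ to occur in both $I$ and $J$, and to satisfy the following condition:
\begin{quote}
$(\ast)$ When the formula is oriented at $x$, the letter $x$ is neither first in both of $I$ and $J$, nor last in both.
\end{quote}
To see that this is possible, take any $x$ that occurs in both $I$ and $J$, and suppose that it fails $(\ast)$. By symmetry, say that $I=I'x$ and $J=J'x$. Neither $I'$ nor $J'$ is empty, as the other would then be doubled. So $(I',J')$ is closed, and by minimality it has size one. Since we are not in Case~1, we may write $I=yx$ and $J=y^{-1}x$. Orienting at $y$ turns these factors into $yx$ and $x^{-1}y$. Thus $y$ satisfies $(\ast)$, and we choose it instead.

Orient the formula at the chosen variable $x$, and write the two fragments that contain it as $uxv$ and $u'xv'$. Form a new signed formula by replacing them with
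\[
u\,(u')^{-1}\qquad\text{and}\qquad v^{-1}v'.
\]
We claim that the new formula has no doubled factor. By symmetry, suppose that $u(u')^{-1}$ has one. It must have the form $e(e')^{-1}$, where $e$ and $e'$ are nonempty suffixes of $u$ and $u'$. Then $(ex,e'x)$ is a closed pair of size at least two in the old formula. Hence $x$ was chosen from a pair $(I,J)$ as above, say with $I$ in $uxv$ and $J$ in $u'xv'$.

The intersection $(I\cap ex,\,J\cap e'x)$ is closed. By minimality, it is either $(I,J)$ or $(x,x)$. In the first case, $x$ is last in both $I$ and $J$. In the second case, since $e$ and $e'$ are nonempty, $x$ is first in both. Either case contradicts $(\ast)$, and the claim follows.

By induction, the new formula has a reduction by single variables. Perform the same deletions on the old formula, keeping $x$. At every stage, the old graph is obtained from the new one as follows. If both $u$ and $u'$ still contain letters, then the edge at their junction is subdivided by $x^-$. Otherwise, $x^-$ is added as a leaf or an isolated vertex. The same holds for $x^+$ with $v$ and $v'$. These changes do not affect which of the other vertices are connected, so all of the deletions are allowed. Finally $x$ is the only variable left, its ends are isolated, and we delete it.
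\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dichotomy}(a)]
Suppose that $p$ has no doubled factor. Regarding the variables that occur once as separators, write $p=[f]$. Then $f$ has a reduction by Lemma~\ref{Signed}, so $p$ is unavoidable by Lemma~\ref{Formula}. The converse holds because doubled patterns are avoidable.
\end{proof}

\subsection{Three occurrences}

In the formula $f_\varphi$, each $x_i$ and each $y_i$ occurs three times. It remains to spread each node over several variables.

\begin{proof}[Proof of Theorem~\ref{Dichotomy}(b)]
Remove the fragments $a_ub_u$ and $b_ub_{u^*}$ from $f_\varphi$. For each node $u$, choose $d=d_u\geq 3$ larger than the number of remaining occurrences of $a_u$ and $b_u$, and introduce new node variables $a_1,\ldots,a_d,b_1,\ldots,b_d$ belonging to $u$. Replace the occurrences of $a_u$ by distinct variables among $a_1,\ldots,a_d$, and those of $b_u$ by distinct variables among $b_2,\ldots,b_d$. Add the two fragments
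\begin{equation}\label{Chains}
a_1b_1a_2b_2\cdots a_db_d
\qquad\text{and}\qquad
b_d\,a_2b_1a_3b_2\cdots a_db_{d-1}\,a_1.
\end{equation}
Every variable now occurs at most three times.

Call the vertices $a_j^+$ and $b_j^-$ the \emph{inner ends} of $u$, and the vertices $a_j^-$ and $b_j^+$ its \emph{outer ends}. The fragments~\eqref{Chains} contribute exactly the two paths
\[
a_1^+,\,b_1^-,\,a_2^+,\,b_2^-,\ldots,a_d^+,\,b_d^-
\qquad\text{and}\qquad
b_d^+,\,a_2^-,\,b_1^+,\,a_3^-,\ldots,a_d^-,\,b_{d-1}^+,\,a_1^-.
\]
The first passes through all inner ends of $u$, and the second through all outer ends. The only other edge at an outer end of $u$ comes from the fragment that was $a_{u^*}a_u$, and it leads to an inner end of $u^*$.

Suppose that $\varphi$ is unsatisfiable. While all node variables are present and each choice keeps at least one variable, all ends of node variables lie in one component. So the proof of Lemma~\ref{Unsat} applies, and there is no reduction.

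Suppose that $\varphi$ is satisfiable. Delete one variable from each choice, and colour the ends of the survivors, as in Lemma~\ref{Sat}. Give the inner ends of $u$ the colour $c(u)$ and the outer ends the colour $c(u^*)$. Again every edge is monochromatic, so no path joins an inner end of $\T$ to an outer end of $\T$.

Whenever no path joins the inner and outer ends of a node, we can delete all of its variables as follows. First delete the free set $\{a_1,\ldots,a_d\}$. The fragments~\eqref{Chains} become $b_1\cdots b_d$ and $b_db_1\cdots b_{d-1}$. Since $b_1$ occurs nowhere else, the set $\{b_d^+,b_1^-\}$ is a component, and we delete $b_d$. Then we delete $b_{d-1},\ldots,b_1$ in this order, each having an isolated right end at its turn. All other fragments that contain these variables have length at most two, so no new edge remains.

Apply this procedure to $\T$. Afterwards, the outer ends of each other node form a component by themselves, so we can apply it to every other node. Finally, delete the remaining choice variables, whose ends are now isolated. The result follows from Lemma~\ref{Formula}.
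\end{proof}

\section{Conclusion}\label{Conclusion}

Avoidability is often proved by exhibiting a short and easily checked obstruction to a reduction, such as a doubled factor or a connected adjacency graph. By Theorem~\ref{Main}, no family of certificates of polynomial size, checkable in polynomial time, covers all avoidable patterns unless $\mathrm{NP}=\mathrm{coNP}$. This is true even if the family is only required to cover the patterns of undirected index $2$.

Unavoidable patterns were first studied in connection with problems of Burnside type. In the variety of semigroups with zero defined by the identity $p=0$, the free semigroup on $k$ generators consists of zero and the nonempty $k$-ary words that avoid $p$. So this variety is locally finite exactly when $p$ is unavoidable, and we obtain the following.

\begin{corollary}
It is NP-complete to decide whether a given identity $p=0$ defines a locally finite variety of semigroups with zero.
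\end{corollary}

Although the ordinary and undirected notions of avoidability coincide, undirected instances behave differently from ordinary ones. Currie and Mol~\cite{CurrieMol} asked whether $\lambda_\simeq(q)\leq\lambda_\simeq(p)$ whenever $q$ encounters $p$ up to $\simeq$. The answer is no. Let
\[
p=[ab,\,ba,\,ac,\,ca,\,bc]
\qquad\text{and}\qquad
q=[ab,\,ba,\,aca,\,aca,\,bac].
\]
The pattern $p$ is a well-known avoidable pattern (see~\cite{Cassaigne}); the graph of its formula is connected, so there is no free set. Replacing the three occurrences of $c$ in $p$ by $ca$, $ac$ and $ac$ gives $q$, so $q$ is an instance of $p$ up to $\simeq$. However, deleting $a$, $b$ and $c$ in this order is a reduction of the formula of $q$. Hence $\lambda_\simeq(q)=\infty>\lambda_\simeq(p)$.

Our arguments do not apply to the relation $\approx$ that identifies a word with all of its anagrams, since a connected adjacency graph does not force avoidability up to $\approx$.

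\begin{question}
What is the complexity of deciding whether $\lambda_\approx(p)$ is finite?
\end{question}

\end{document}
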